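\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Regularity of Symbolic Powers of Squarefree Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

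\begin{document}

\begin{abstract}
Let $I$ be a squarefree monomial ideal with $\reg I\le r$, and let $\eta(r,s)$ be the largest order of an $r$-uniform critical hypergraph with covering number $s$. When $I$ has linear quotients, we prove over any field that
\[
\reg I^{(s)}\le\eta(r,s)\qquad\text{for all }s\ge1.
\]
The case $r=2$ gives the formula of Ahmed and Namiq for co-chordal graphs. For arbitrary $I$, we prove the same sharp inequality for $s=2$. We prove it up to a factor $4$ for all $s$, and up to a term of lower order in $r$ for fixed $s$. This settles a conjecture of Kim and Lew for tolerance one, and asymptotically for every fixed tolerance. Finally, the bound $\reg I^{(s)}\le s\reg I$ fails even for cubic ideals with linear resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and the standard graded ring $S=\kk[x_1,\dots,x_n]$. The regularity of a finitely generated graded $S$-module $L$ is
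\[
\reg L=\max\{j-i:\Tor_i^S(L,\kk)_j\ne0\}.
\]
For a squarefree monomial ideal $I$, the function $s\mapsto\reg I^{(s)}$ need not be eventually linear \cite{DHNT}. We ask how large it can be when only $\reg I$ is known.

For quadratic ideals the answer is now complete. Ahmed and Namiq proved that $\reg I(G)^{(s)}=2s$ for every co-chordal graph $G$ with an edge \cite[Theorem~1.1]{AN}. Dupont Garc\'ia and Mart\'inez-Bernal then expressed $\reg I(G)^{(s)}$, for every graph, through the regularities of induced subgraphs \cite[Theorem~1.1]{DM}. The equality $\reg I(G)^{(s)}=\reg I(G)^s$ was proved in \cite{CRS,CH,DM}. These results concern graphs only. In higher degrees there are results for special classes, such as polymatroidal ideals \cite{AN2}.

In this paper we treat generators of any degree. A hypergraph is \emph{critical} if deleting any edge lowers its covering number. The \emph{Erd\H{o}s--Gallai number} $\eta(r,s)$ is the largest number of nonisolated vertices of an $r$-uniform critical hypergraph with covering number $s$. By \cite{EG,Tuza},
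\begin{equation}\label{eq:eta}
\eta(2,s)=2s,\qquad
\eta(r,2)=\Bigl\lfloor\frac{(r+2)^2}{4}\Bigr\rfloor,\qquad
\eta(r,s)<\binom{r+s-1}{r-1}+\binom{r+s-2}{r-1}.
\end{equation}

The closest earlier work in this generality is topological. Motivated by the tolerant Helly theorem of Montejano and Oliveros \cite{MO}, Kim and Lew studied the complex $\cT_t(\Delta)$ of sets that become faces of $\Delta$ after the removal of at most $t$ elements. Its Stanley--Reisner ideal is the squarefree part of $I_\Delta^{(t+1)}$. They conjectured that $\cT_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray whenever $\Delta$ is $d$-Leray \cite[Conjecture~1.3]{KL}. For $d$-collapsible complexes they obtained a larger bound in general, and the conjectured one for $d=1$ and for $(d,t)=(2,1)$ \cite[Theorems~1.5 and~1.6]{KL}. Selvaraja verified further cases for flag complexes, and reduced the case $t=1$ for $d$-collapsible complexes to a question on links \cite{Sel}.

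Recall that a monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $u_1,\dots,u_m$ so that each $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. An edge ideal has this property exactly when the graph is co-chordal \cite{Fr,HHZ}. Our first result therefore extends the theorem of Ahmed and Namiq to every degree.

\begin{theorem}\label{thm:1}
Let $I$ be a squarefree monomial ideal with linear quotients, generated in degrees at most $r$. Then, over any field,
\[
\reg I^{(s)}\le\eta(r,s)\qquad\text{for all }s\ge1.
\]
Moreover, the truncation $(I^{(s)})_{\ge d}$ has linear quotients for every $d\ge\eta(r,s)$.
\end{theorem}

The second result needs no hypothesis on $I$. Put
\[
\lambda(r,s)=\max_{0\le k<r}\,(r-k)\binom{k+s-1}{k}.
\]

\begin{theorem}\label{thm:2}
Let $I$ be a squarefree monomial ideal with $\reg I\le r$, and let $s\ge2$. Then, over any field,
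\begin{enumerate}[label=\textup{(\roman*)}]
\item $\reg I^{(2)}\le\eta(r,2)=\lfloor(r+2)^2/4\rfloor$;
\item $\reg I^{(s)}\le\eta(r,s-1)+\binom{r+s-1}{s}\le4\eta(r,s)$;
\item $\reg I^{(s)}\le\lambda(r,s)+\eta(r,s-1)+\binom{r+s-2}{s-1}\le\eta(r,s)+O_s(r^{s-1})$.
\end{enumerate}
For fixed $s$, the largest value of $\reg I^{(s)}$ over all such ideals, in any number of variables, is
\[
\Bigl(1-\frac1s\Bigr)^{s-1}\frac{r^s}{s!}+O_s(r^{s-1}).
\]
\end{theorem}

The lower bounds come from Proposition~\ref{prop:lower}. They show that $\eta(r,s)$ is attained when $r=2$ or $s=2$, and that Theorem~\ref{thm:1} is always optimal up to a factor $6$. For $r=3$ it is asymptotically optimal, since $\eta(3,s)=\binom{s+2}2+O(s^{5/3})$ \cite{KeL}. We do not prove the exact inequality $\reg I^{(s)}\le\eta(r,s)$ for all $I$ when $s\ge3$; see Remark~\ref{rem:open}.

We outline the proofs. To each monomial of $I^{(s)}$ we attach the first critical hypergraph that certifies its membership. This gives a filtration of $I^{(s)}$ which proves Theorem~\ref{thm:1}. For arbitrary $I$, the filtration still bounds the multidegrees in which local cohomology can occur. Takayama's formula then leaves us with the regularity of radical colon ideals. We estimate it by writing suitable modules as retracts of pointwise products of complexes, and by counting the factors with inequalities of Bollob\'as type.

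Section~\ref{sec:2} contains the lower bounds, and Section~\ref{sec:3} the filtration. Section~\ref{sec:4} makes the reduction to radical colon ideals. Section~\ref{sec:5} develops pointwise products, which are applied in Section~\ref{sec:6}. The theorems and their consequences are proved in Section~\ref{sec:7}.

\section{Symbolic powers}\label{sec:2}

Throughout, $I$ is a nonzero proper squarefree monomial ideal and $\NN=\{0,1,2,\dots\}$. For $a\in\ZZ^n$ and $C\subseteq[n]$, write $a(C)=\sum_{v\in C}a_v$, $|a|=a([n])$, $x_C=\prod_{v\in C}x_v$ and $P_C=(x_v:v\in C)$. A \emph{cover} of a family $\cH$ of sets is a set meeting all its members, and $\tau(\cH)$ is the least size of a cover. A cover of $I$ is a cover of the supports of its generators. Since $I^{(s)}=\bigcap_CP_C^s$, where $C$ runs over the covers of $I$,
\begin{equation}\label{eq:member}
x^a\in I^{(s)}\iff a(C)\ge s\ \text{ for every cover $C$ of $I$}.
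\end{equation}

\begin{lemma}\label{lem:critical}
Let $\cH$ be a finite family of nonempty sets of size at most $r$ that is inclusion-minimal subject to $\tau(\cH)\ge s$. Then $\tau(\cH\setminus\{F\})=s-1$ for each $F\in\cH$, and $|\bigcup\cH|\le\eta(r,s)$. Also, $\eta(r,s)\le\eta(r,s+1)$.
\end{lemma}

\begin{proof}
Deleting one member lowers $\tau$ by at most one, which gives the first assertion and $\tau(\cH)=s$. Enlarge each member to size $r$ with new vertices of its own. In a cover, a new vertex can be exchanged for an old vertex of the same member. So no subfamily changes its covering number, and we obtain an $r$-uniform critical hypergraph. For the last assertion, add a disjoint edge to an extremal hypergraph.
\end{proof}

The ideals below are built on the standard examples of large critical hypergraphs; compare \cite{EG,MO,Tuza}.

\begin{proposition}\label{prop:lower}
Let $0\le k<r$ and $s\ge2$. There is a squarefree monomial ideal $I$ with linear quotients and $\reg I=r$ such that $I^{(s)}$ has a minimal generator of degree
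\[
(r-k)\binom{k+s-1}{k}+k+s-1 .
\]
This degree is at most $\eta(r,s)$. In particular, $\lambda(r,s)\le\eta(r,s)$.
\end{proposition}

\begin{proof}
Take a set $B$ of size $k+s-1$. For each $k$-subset $A\subseteq B$, take a set $Y_A$ of $r-k$ new vertices. Put
\[
I=(x_D:D\subseteq B,\ |D|=k+1)+(x_{A\cup Y_A}:A\subseteq B,\ |A|=k).
\]
List the $x_D$ first, in lexicographic order. This is a linear quotient order for them. Then list the remaining generators in any order. The colon ideal at $x_{A\cup Y_A}$ is $P_{B\setminus A}$. Thus $I$ has linear quotients, and $\reg I$ is the largest generator degree, namely $r$.

A cover omits at most $k$ vertices of $B$. If it omits exactly the $k$-set $A$, then it meets $Y_A$. Hence every cover has at least $s$ elements. The covers $(B\setminus A)\cup\{y\}$ with $y\in Y_A$ have size $s$, and each vertex lies in one of them. By \eqref{eq:member}, the product of all variables is a minimal generator of $I^{(s)}$. Consequently, a minimal family of supports with $\tau\ge s$ uses every vertex, and Lemma~\ref{lem:critical} applies.
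\end{proof}

The degree in Proposition~\ref{prop:lower} is $2s$ for $(r,k)=(2,1)$ and $\binom{s+2}2$ for $(r,k)=(3,2)$. For $s=2$ it is $(k+1)(r-k+1)$, whose maximum is $\eta(r,2)$. The next lemma and \eqref{eq:eta} give $\eta(r,s)\le6\lambda(r,s)$.

\begin{lemma}\label{lem:three}
For $r\ge1$ and $s\ge2$, we have $\binom{r+s-1}{s}\le3\lambda(r,s)$.
\end{lemma}

\begin{proof}
Put $g_j=\binom{r-j+s-1}{s-1}$ for $1\le j\le r$. Then $\sum_jg_j=\binom{r+s-1}s$, and $\lambda=\lambda(r,s)$ is the maximum of $jg_j$, attained at $j=h$, say. The ratios $g_{j+1}/g_j$ decrease with $j$. By the choice of $h$, we have $g_{j+1}/g_j\le h/(h+1)$ for $j\ge h$. Hence $\sum_{j\ge h}g_j\le(1+1/h)\lambda$, which suffices if $h=1$. If $h\ge2$, then likewise $g_{j-1}/g_j\le q:=h/(h-1)$ for $j\le h$, so $\sum_{j<h}g_j\le(q^{h-1}-1)\lambda$. Finally, $q^{h-1}+1/h<3$. This is checked directly for $h=2,3$ and follows from $q^{h-1}<e$ for $h\ge4$.
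\end{proof}

\section{Critical hypergraphs and linear quotients}\label{sec:3}

For $a\in\NN^n$, put $\Omega_a=\{(v,i):v\in[n],\ 1\le i\le a_v\}$. The sets $N(F)$ in the next proof play the role of violated constraints in linear programming with violations \cite{Mat}. Kim and Lew use a filtration along a sequence of collapses in a related way \cite{KL}.

\begin{proposition}\label{prop:filtration}
Suppose that $I$ is generated in degrees at most $r$, and let $s\ge1$. Then $I^{(s)}$ has a list of monomial generators $x^{b_1},\dots,x^{b_h}$, not necessarily minimal, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|b_i|\le\eta(r,s)$ for all $i$.
\item Each ideal $(x^{b_1},\dots,x^{b_{i-1}}):x^{b_i}$ is proper and radical.
\item If $I$ has linear quotients, each of these ideals is generated by variables.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_m$ be the minimal generators of $I$, in a linear quotient order if there is one. A \emph{lift} of $u_j$ is a set $\{(v,i_v):v\in\supp u_j\}$ with all $i_v\ge1$. Order the lifts first by $j$ and then lexicographically by $(i_v)$. Lowering an index $i_v$ thus produces an earlier lift. For finite families of lifts, write $\cH'<\cH$ if the last member of their symmetric difference belongs to $\cH$. Equivalently, after numbering the lifts involved in increasing order, $\cH'$ has the smaller sum of $2^{\text{number}}$.

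Let $\cE_a$ be the family of lifts contained in $\Omega_a$. A set $X\subseteq\Omega_a$ covers $\cE_a$ exactly when $\{v:(v,i)\in X\text{ for all }1\le i\le a_v\}$ covers $I$. By \eqref{eq:member}, $x^a\in I^{(s)}$ if and only if $\tau(\cE_a)\ge s$. In that case, let $\cH(a)$ be the first subfamily of $\cE_a$ with $\tau\ge s$. It is inclusion-minimal with this property, and $\cH(a')\le\cH(a)$ whenever $a'\ge a$.

We claim that $\bigcup\cH(a)=\Omega_b$ for some $b\le a$. Otherwise $\cH(a)$ uses a vertex $(v,i')$ but not $(v,i)$, for some $i<i'$. Replacing $(v,i')$ by $(v,i)$ throughout gives an isomorphic and earlier subfamily of $\cE_a$, a contradiction. Since $\cH(a)\subseteq\cE_b\subseteq\cE_a$, we have $\cH(b)=\cH(a)$. Lemma~\ref{lem:critical} gives $|b|\le\eta(r,s)$.

So only finitely many families $\cH_1<\dots<\cH_h$ occur. Let $b_1,\dots,b_h$ be the corresponding vectors. The monomials of $(x^{b_1},\dots,x^{b_i})$ are precisely the $x^a\in I^{(s)}$ with $\cH(a)\le\cH_i$. In particular, the $x^{b_i}$ generate $I^{(s)}$ and (i) holds.

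Fix $i$. Write $\cH=\cH_i$ and $b=b_i$, and let $L$ be the colon ideal in (ii). For $f\in\NN^n$ and $F\in\cH$, put
\[
\cF_F(f)=\{F'\in\cE_{b+f}:F'<F\}\cup\{F'\in\cH:F'>F\}.
\]
The subfamilies of $\cE_{b+f}$ that precede $\cH$ are exactly the subfamilies of the various $\cF_F(f)$. Hence
\begin{equation}\label{eq:colon}
x^f\notin L\iff\tau(\cF_F(f))\le s-1\ \text{ for every }F\in\cH.
\end{equation}
This condition holds for $f=0$, so $L$ is proper. Let $X$ be a cover of $\cF_F(f)$ with $|X|\le s-1$. Then $X\cap\Omega_b$ covers $\cH\setminus\{F\}$, whose covering number is $s-1$, while $X$ cannot cover $\cH$. Therefore
\begin{equation}\label{eq:tight}
X\subseteq\Omega_b\qquad\text{and}\qquad X\cap F=\varnothing.
\end{equation}

To prove (ii), let $\bar f$ be the $0$--$1$ vector with the same support as $f$, and let $X$ cover $\cF_F(\bar f)$ with $|X|\le s-1$. Take $F'\in\cE_{b+f}$ with $F'<F$. Replace each of its vertices $(v,l)$ with $l>b_v$ by $(v,b_v+1)$. The resulting lift lies in $\cE_{b+\bar f}$ and precedes $F$, so it meets $X$. By \eqref{eq:tight} it does so at a vertex of $\Omega_b$, which belongs to $F'$. Thus $X$ covers $\cF_F(f)$. By \eqref{eq:colon}, $x^{\bar f}\notin L$ implies $x^f\notin L$, so $L$ is radical.

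Now assume linear quotients. For a lift $F=\{(v,i_v)\}$ of $u_j$, put
\[
N(F)=\{(v,l):x_vu_j\in(u_1,\dots,u_{j-1})\}\cup\{(v,l):v\in\supp u_j,\ l<i_v\}.
\]
This set has two properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w\in N(F)$, then $F\cup\{w\}$ contains a lift earlier than $F$.
\item Every lift earlier than $F$ meets $N(F)$.
\end{enumerate}
Property (a) is immediate from the definition. Property (b) follows from linear quotients for lifts of earlier generators, and from the lexicographic order for lifts of $u_j$.

Suppose that no variable dividing $x^f$ lies in $L$, and fix $F\in\cH$. For $v\in\supp f$, apply \eqref{eq:colon} and \eqref{eq:tight} to the monomial $x_v$. We get a subset of $\Omega_b\setminus F$ that meets every lift earlier than $F$ in $\Omega_b\cup\{(v,b_v+1)\}$. By (a), $(v,b_v+1)\notin N(F)$. It follows that $(v,l)\notin N(F)$ for all $l>b_v$. Thus $N(F)\cap\Omega_{b+f}\subseteq\Omega_b$.

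Let $X$ cover $\cF_F(0)$ with $|X|\le s-1$. By (a) and \eqref{eq:tight}, $X$ contains $N(F)\cap\Omega_b$. By (b), it then covers $\cF_F(f)$. So $x^f\notin L$ by \eqref{eq:colon}, which proves (iii).
\end{proof}

\section{Takayama degree complexes}\label{sec:4}

Let $J$ be a monomial ideal and let $\alpha\in\ZZ^n$. Put $N=\{v:\alpha_v<0\}$ and
\[
\Delta_\alpha(J)=\bigl\{F\subseteq[n]\setminus N:x^\alpha\notin JS[x_{F\cup N}^{-1}]\bigr\}.
\]
Takayama's formula \cite{Tak} states that
\[
\dim_\kk H^\ell_\m(S/J)_\alpha=\dim_\kk\widetilde H_{\ell-|N|-1}(\Delta_\alpha(J);\kk).
\]
We also use that $\reg L$ is the largest $|\alpha|+\ell$ with $H_\m^\ell(L)_\alpha\ne0$. For $a\in\NN^n$, define
\[
Q_s(a)=\sqrt{I^{(s)}:x^a}=\bigcap_{a(C)<s}P_C ,
\]
where $C$ runs over covers of $I$ and the empty intersection is $S$. The passage to these ideals is standard \cite{MNPTV}. The new point below is the bound on $|a|$.

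\begin{proposition}\label{prop:takayama}
Let $I$ be generated in degrees at most $r$, let $s\ge2$, and suppose that $H^\ell_\m(S/I^{(s)})_\alpha\ne0$. Let $a$ be the positive part of $\alpha$, and let $\delta$ be the vector equal to $-1$ on $N$ and to $0$ elsewhere. Then $H^\ell_\m(S/Q_s(a))_\delta\ne0$, and
\[
|\alpha|+\ell\le|a|+|\delta|+\ell\le|a|+\reg Q_s(a)-1,
\qquad |a|\le\eta(r,s-1).
\]
\end{proposition}

\begin{proof}
Both $\Delta_\alpha(I^{(s)})$ and $\Delta_\delta(Q_s(a))$ consist of the sets $F\subseteq[n]\setminus N$ with $x_{F\cup N}\notin Q_s(a)$. Takayama's formula gives the nonvanishing, and the first chain of inequalities follows.

Filter $S/I^{(s)}$ by $S/I$ and the modules $I^{(k)}/I^{(k+1)}$ for $1\le k<s$. Refine the $k$-th module using the generators $x^{b_i}$ of $I^{(k)}$ from Proposition~\ref{prop:filtration}. The factors are $(S/L_i)(-b_i)$, where
\[
L_i=\bigl((x^{b_1},\dots,x^{b_{i-1}}):x^{b_i}\bigr)+\bigl(I^{(k+1)}:x^{b_i}\bigr).
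\]
The first summand is radical. So is the second, because $b_i(C)\ge k$ for every cover $C$. Thus $S/I^{(s)}$ has a finite filtration with factors $(S/L)(-b)$, where $L$ is a squarefree monomial ideal and $|b|\le\eta(r,s-1)$. One of these factors has nonzero local cohomology in degree $\alpha$. By Hochster's formula, the local cohomology of $S/L$ vanishes in every degree with a positive coordinate. Hence $\alpha\le b$, and so $a\le b$.
\end{proof}

\section{Pointwise products and colon complexes}\label{sec:5}

In this section, a complex is a bounded complex of finitely generated $\NN^n$-graded $S$-modules. Put $\reg Y=\max\{|a|-i:\Tor_i^S(Y,\kk)_a\ne0\}$, where $\Tor$ is hyper-Tor. The \emph{pointwise product} of two modules is given by $(L\circ L')_a=L_a\otimes_\kk L'_a$, with each variable acting on both factors at once. It extends to complexes by totalization. It is exact in each argument, has unit $S$, and satisfies $S(-a)\circ S(-b)=S(-a\vee b)$. For monomial ideals, $L\circ L'=L\cap L'$.

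Part (i) below is the argument of Herzog \cite{Her} for the inequalities of Kalai and Meshulam \cite{KM}.

\begin{lemma}\label{lem:product}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all complexes $Y$ and $Y'$, we have $\reg(Y\circ Y')\le\reg Y+\reg Y'$.
\item Let $L_1,\dots,L_h\subseteq L$ be monomial ideals, and put $E=L/(L_1+\dots+L_h)$. Let $D_j$ be the complex $L_j\hookrightarrow L$ in degrees $1$ and $0$. If each projection $D_j\to E$ factors through a complex $Y_j$, then $\reg E\le\reg(Y_1\circ\dots\circ Y_h)$.
\item For such ideals, there is an exact sequence
\[
0\to L\Big/\bigcap_jL_j\to\bigoplus_jL/L_j\to\bigoplus_{j<l}L/(L_j+L_l)\to\dots\to E\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The product of minimal free resolutions of $Y$ and $Y'$ is a free resolution of $Y\circ Y'$. Since $|a\vee b|\le|a|+|b|$, this proves (i).

For (ii), we have $E\circ\dots\circ E=E=(L/L_1)\circ\dots\circ(L/L_h)$. Hence the composite
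\[
D_1\circ\dots\circ D_h\longrightarrow Y_1\circ\dots\circ Y_h\longrightarrow E
\]
is a quasi-isomorphism. So $\Tor(E,\kk)$ is a direct summand of $\Tor(Y_1\circ\dots\circ Y_h,\kk)$.

In each multidegree, the sequence in (iii) is zero or is the augmented cochain complex of a nonempty simplex.
\end{proof}

For the rest of this section and the next, assume $\reg I\le r$ and fix $a\in\NN^n$. Put $M=\Omega_a$, $W=|a|$ and $Q_s=Q_s(a)$, and let $\pi\colon M\to[n]$ be the projection. For $T\subseteq M$, set $I_T=I:x_{\pi(T)}$. These ideals increase with $T$. The ideal $I_{M\setminus X}$ is the intersection of the $P_C$ over the covers $C$ with $\pi^{-1}(C)\subseteq X$. Therefore
\begin{equation}\label{eq:Q}
Q_s=\bigcap_{X\subseteq M,\ |X|<s}I_{M\setminus X}.
\end{equation}

A \emph{colon complex} is a complex $P$ whose terms are direct sums of ideals $I_T$, each labelled by its set $T$. The component of the differential from a summand labelled $T$ to one labelled $T'$ must be a scalar multiple of the inclusion if $T\subseteq T'$, and zero otherwise. For $A\subseteq M$, keep the summands whose labels contain $A$ and replace each of them by $\kk$. This gives a complex of vector spaces $P^A$.

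The basic example is the complex $K_A$ with terms $I_{A\setminus B}\,e_B$ for $B\subseteq A$, placed in degree $|B|$. Its differential is $fe_B\mapsto\sum_{w\in B}\pm fe_{B\setminus\{w\}}$, with the Koszul signs.

\begin{lemma}\label{lem:colon}
We have $\reg K_A\le r-|A|$ for every $A\subseteq M$. For every colon complex $P$ and every complex $Z$,
\[
\reg(Z\circ P)\le\max\{\reg(Z\circ K_A)-i:A\subseteq M,\ H_i(P^A)\ne0\}.
\]
\end{lemma}

\begin{proof}
Let $\widetilde I\subseteq S[y_w:w\in M]$ be generated by the monomials that belong to $I$ after the substitution $y_w\mapsto x_{\pi(w)}$. This is an expansion of $I$ in the sense of \cite{BH}. Its Stanley--Reisner complex arises from that of $I$ by replacing vertices with simplices. So each of its induced subcomplexes is homotopy equivalent to an induced subcomplex of the original complex, and Hochster's formula gives $\reg\widetilde I\le r$.

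Now $K_A$ is the strand of the Koszul complex $K(y;\widetilde I)$ in the $y$-degree of $y_A$. Thus $\Tor_i^S(K_A,\kk)_j$ is a summand of $\Tor_i^{S[y]}(\widetilde I,\kk)_{j+|A|}$. The first assertion follows.

For $T\subseteq M$, let $R_T$ be the complex with a summand $I_Ue_B$ in degree $|B|$ for each pair of disjoint sets $U,B\subseteq T$. Its differential sends $fe_B$ to $\sum_{w\in B}\pm(f'_w-f)e_{B\setminus\{w\}}$, where $f'_w$ is $f$ regarded as an element of $I_{U\cup\{w\}}$. Adding the inclusions $I_U\subseteq I_T$ in degree zero defines a chain map $R_T\to I_T$, compatible with enlarging $T$.

This map is the identity on the subcomplex $I_Te_\varnothing$. The quotient of $R_T$ by that subcomplex is acyclic: filtering by $|U|$ leaves the augmented chain complexes of the nonempty simplices $T\setminus U$. So $R_T\to I_T$ is a quasi-isomorphism.

Replace each summand $I_T$ of $P$ by $R_T$ and take the total complex, which is quasi-isomorphic to $P$. Filtering it by $|U\cup B|$ gives the factors $K_A\otimes_\kk P^A$, where $A=U\cup B$. Each $P^A$ is homotopy equivalent to its homology. Applying the exact functor $Z\circ{-}$ now proves the second assertion.
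\end{proof}

\section{Radical colon ideals and set pairs}\label{sec:6}

We first use the skew Bollob\'as theorem of Frankl and Kalai \cite{Fra,Kal}. It concerns pairs of sets $(A_j,X_j)$ with $|A_j|\le k$, $|X_j|\le t$, $A_j\cap X_j=\varnothing$, and $A_j\cap X_l\ne\varnothing$ for $j<l$. There are at most $\binom{k+t}{t}$ such pairs.

\begin{proposition}\label{prop:skew}
For every $s\ge1$, we have $\reg Q_s\le\binom{r+s-1}{s}$.
\end{proposition}

\begin{proof}
Put $t=s-1$ and $Z_0=S$. We construct pairs $(A_j,X_j)$ such that $Z_j=K_{A_1}\circ\dots\circ K_{A_j}$ satisfies $\reg Q_s\le\reg(Q_s\circ Z_j)$.

Suppose that $j$ pairs have been chosen and that some $X_{j+1}\subseteq M$ of size at most $t$ meets all of $A_1,\dots,A_j$. By \eqref{eq:Q}, $Q_s=Q_s\circ I_{M\setminus X_{j+1}}$. Apply Lemma~\ref{lem:colon} with $Z=Q_s\circ Z_j$ and $P=I_{M\setminus X_{j+1}}$. It gives $A_{j+1}\subseteq M\setminus X_{j+1}$ with $\reg(Q_s\circ Z_j)\le\reg(Q_s\circ Z_{j+1})$.

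The sets $X_j$ are distinct, so the process stops, say after $h$ steps. Then every $X$ of size at most $t$ is disjoint from some $A_j$. Hence $I_{A_1}\cap\dots\cap I_{A_h}\subseteq Q_s$. All terms of $Z_h$ are direct sums of ideals contained in this intersection, so $Q_s\circ Z_h=Z_h$. By Lemmas~\ref{lem:product} and~\ref{lem:colon} and the skew Bollob\'as theorem,
\[
\reg Q_s\le\sum_{j=1}^h(r-|A_j|)\le\sum_{k=0}^{r-1}\#\{j:|A_j|\le k\}\le\sum_{k=0}^{r-1}\binom{k+t}{t}=\binom{r+s-1}{s}.\qedhere
\]
\end{proof}

To reach the correct leading term, we need a linear analogue of the weighted Bollob\'as inequality. Exterior algebra was introduced into such problems by Lov\'asz \cite{Lov}. For a family $\cB$ of $t$-subsets of $M$, let $p_\cB\colon\bigwedge^t\kk^M\to\kk^\cB$ be the projection onto the coordinates $e_X$ with $X\in\cB$.

\begin{lemma}\label{lem:LYM}
Let $\kk$ be infinite and let $1\le t\le W$. There is a complete flag $V_0\subset\dots\subset V_W=\kk^M$ with the following properties.
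\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dim(V_m\cap\kk^{M\setminus A})=\max\{m-|A|,0\}$ for all $m$ and all $A\subseteq M$.
\item Let $\cB$ be a family of $t$-subsets of $M$. For $X\in\cB$, let $\kappa(X)$ be the least $k\ge0$ such that $e_X\in p_\cB(\bigwedge^tV_{k+t})$. Then
\[
\sum_{X\in\cB}\binom{\kappa(X)+t}{t}^{-1}\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Working downwards, choose $V_m$ to be a general hyperplane of $V_{m+1}$. Then (i) holds. Write $\rho_m(\cC)=\dim p_\cC(\bigwedge^tV_m)$. We claim that
\begin{equation}\label{eq:ratio}
\rho_m(\cC)\ge\Bigl(1-\frac t{m+1}\Bigr)\rho_{m+1}(\cC)\qquad\text{for all $\cC$ and all }t\le m<W.
\end{equation}
Fix a basis of $V_{m+1}$, and choose $\rho_{m+1}(\cC)$ wedges of basis vectors with independent images. Some basis vector occurs in at most a fraction $t/(m+1)$ of them. The hyperplane spanned by the other basis vectors satisfies \eqref{eq:ratio}. By semicontinuity of rank, a general hyperplane satisfies it for all of the finitely many $\cC$.

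Put $\cB_k=\{X\in\cB:\kappa(X)\ge k\}$, $n_k=|\cB_k\setminus\cB_{k+1}|$ and $N_k=\binom{k+t}t$. The space $p_{\cB_k}(\bigwedge^tV_{k+t})$ contains $e_X$ whenever $\kappa(X)=k$. Hence $\rho_{k+t}(\cB_k)=n_k+\rho_{k+t}(\cB_{k+1})$. Since $N_k/N_{k+1}=1-t/(k+t+1)$, inequality \eqref{eq:ratio} gives
\[
\frac{\rho_{k+t}(\cB_k)}{N_k}\ge\frac{n_k}{N_k}+\frac{\rho_{k+t+1}(\cB_{k+1})}{N_{k+1}},
\]
where the last term is omitted for $k=W-t$. Summing over $k$ and using $\rho_t(\cB)\le1$ proves (ii).
\end{proof}

\begin{proposition}\label{prop:step}
For every $s\ge2$, we have $\reg Q_s\le\reg Q_{s-1}+\lambda(r,s)$.
\end{proposition}

\begin{proof}
Put $t=s-1$ and $L=Q_{s-1}$. If $W<t$, then $Q_s=L$, so assume $W\ge t$. Extending the field does not change regularity, so assume that $\kk$ is infinite and fix a flag as in Lemma~\ref{lem:LYM}. For $|X|=t$, put $L_X=L\cap I_{M\setminus X}$. For a nonempty family $\cB$ of $t$-subsets of $M$, put $E_\cB=L/\sum_{X\in\cB}L_X$. We will show that
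\begin{equation}\label{eq:EB}
\reg E_\cB\le\reg L+\sum_{X\in\cB}(r-\kappa(X)-1).
\end{equation}

Fix $X\in\cB$ and put $m=\kappa(X)+t-1$, so that $0\le m<W$. Let $R$ be the symmetric algebra of $\kk^M/V_m$, and let $g_w\in R_1$ be the class of $e_w$. Define a colon complex by
\[
P_i=\bigoplus_{B\subseteq M,\ |B|=t-1+i}I_{M\setminus B}\,e_B\otimes_\kk R_{1-i}\qquad(1-t\le i\le1),
\]
with differential $fe_B\otimes g\mapsto\sum_{w\in B}\pm fe_{B\setminus\{w\}}\otimes g_wg$. Here $R_{1-i}$ is used only as a vector space. Up to the shift by $1-t$, the complex $P^A$ is the degree $t$ strand of the Koszul complex of the linear forms $g_w$, $w\notin A$, over $R$. By Lemma~\ref{lem:LYM}(i), there are two cases.
\begin{itemize}
\item If $|A|\le m$, these forms span $R_1$. The only homology of $P^A$ is then $\bigwedge^t(V_m\cap\kk^{M\setminus A})$, in degree $1$.
\item If $|A|>m$, the forms are linearly independent. The homology of $P^A$ is then concentrated in degree $1-t$.
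\end{itemize}

We remove the homology of the first kind. Go through the sets $A$ with $|A|\le m$ in order of decreasing size. For each one, choose cycles representing a basis of the homology of the current complex $P^A$. For each such cycle, of degree $i$ say, adjoin a summand $I_A$ in degree $i+1$ and map it by that cycle. This makes $P^A$ acyclic and changes $P^{A'}$ only for $A'\subseteq A$. Inductively, all the cycles have degree at least $1$, because new summands in degrees at least $2$ do not affect homology in degrees at most $0$.

Call the resulting colon complex $P(X)$. It agrees with $P$ in degrees at most $1$. Moreover, $P(X)^A$ has homology only if $|A|>m$, and then only in degree $1-t$. Lemma~\ref{lem:colon} yields
\begin{equation}\label{eq:PX}
\reg P(X)\le r-(m+1)-(1-t)=r-\kappa(X)-1.
\end{equation}

We have $L\subseteq I_{M\setminus B}$ for $|B|<t$. So in degrees at most $0$, the complex $L\circ P(X)$ is $L\otimes_\kk P^\varnothing$. The complex $P^\varnothing$ is exact in those degrees, and its cycles of degree $0$ form the space $\bigwedge^t\kk^M/\bigwedge^tV_m$. Hence $L\circ P(X)$ is quasi-isomorphic to its truncation
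\[
Y(X):\qquad\cdots\longrightarrow\bigoplus_{|B|=t}L_Be_B\longrightarrow L\otimes_\kk\Bigl(\textstyle\bigwedge^t\kk^M\big/\bigwedge^tV_m\Bigr)\longrightarrow0,
\]
whose last nonzero term is in degree $0$.

By the definition of $\kappa(X)$, we have $e_X\notin p_\cB(\bigwedge^tV_m)$. For $\kappa(X)=0$ this holds because $\bigwedge^tV_{t-1}=0$. Choose a linear functional $\omega$ on $\kk^\cB$ that vanishes on this subspace and has $\omega(e_X)=1$. Then $\mathrm{id}_L\otimes\omega p_\cB$ induces a chain map $Y(X)\to E_\cB$. Indeed, it kills $L_Be_B$ for $B\notin\cB$ and sends $L_Be_B$ into $L_B$ for $B\in\cB$.

Multiplication by $e_X$ defines a chain map from $L_X\hookrightarrow L$ to $Y(X)$, and the composite to $E_\cB$ is the projection. Thus Lemma~\ref{lem:product}(ii) bounds $\reg E_\cB$ by the regularity of the product of the $Y(X)$. Since $L\circ L=L$, this product is quasi-isomorphic to the product of a single copy of $L$ with all the $P(X)$. Lemma~\ref{lem:product}(i) and \eqref{eq:PX} now give \eqref{eq:EB}.

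For every $k\ge0$, we have $r-k\le\lambda(r,s)\binom{k+t}{t}^{-1}$. So \eqref{eq:EB} and Lemma~\ref{lem:LYM}(ii) give
\[
\reg E_\cB+|\cB|\le\reg L+\lambda(r,s).
\]
Since $Q_s=\bigcap_{|X|=t}L_X$, the exact sequence of Lemma~\ref{lem:product}(iii) shows that
\[
\reg(L/Q_s)\le\max_\cB\,(\reg E_\cB+|\cB|-1)\le\reg L+\lambda(r,s)-1.
\]
The proposition follows from $\reg Q_s\le\max\{\reg L,\ \reg(L/Q_s)+1\}$.
\end{proof}

\section{Proofs of the main theorems and consequences}\label{sec:7}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take the generators of Proposition~\ref{prop:filtration}, and put $J_i=(x^{b_1},\dots,x^{b_i})$. Then $J_i/J_{i-1}\cong(S/L_i)(-b_i)$, where $L_i$ is generated by variables. This module has regularity $|b_i|\le\eta(r,s)$, which proves the inequality.

For the truncation we adapt an argument of \cite{JZ}. Let $d\ge\eta(r,s)$. The monomials of degree $d$ in $J_i\setminus J_{i-1}$ are the products $x^{b_i}g$, where $g$ has degree $d-|b_i|$ and involves no variable of $L_i$. List them by increasing $i$, and for fixed $i$ in decreasing lexicographic order.

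Let $u'$ precede $u=x^{b_i}g$. We need a variable $x_v$ dividing $u'/\gcd(u,u')$ such that $x_vu$ is a multiple of a monomial preceding $u$. If $u'\notin J_{i-1}$, one exists because a power of an ideal of variables has linear quotients in lexicographic order. If $u'\in J_{i-1}$, then $gu'/\gcd(u,u')\in L_i$, so some $x_v\in L_i$ divides $u'/\gcd(u,u')$. Then $x_vu\in J_{i-1}$. Since $J_{i-1}$ is generated in degrees at most $d$, the monomial $x_vu$ is a multiple of a degree $d$ monomial of $J_{i-1}$, and that monomial precedes $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The ideal $I$ is generated in degrees at most $r$. Choose $\alpha$ and $\ell$ with $H_\m^\ell(S/I^{(s)})_\alpha\ne0$ and $|\alpha|+\ell=\reg I^{(s)}-1$. With $a$ and $\delta$ as in Proposition~\ref{prop:takayama},
\[
\reg I^{(s)}\le\eta(r,s-1)+\reg Q_s(a).
\]
Proposition~\ref{prop:skew} gives the first inequality in (ii). The second follows from Lemmas~\ref{lem:critical} and~\ref{lem:three} and $\lambda(r,s)\le\eta(r,s)$.

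Proposition~\ref{prop:step}, followed by Proposition~\ref{prop:skew} for $s-1$, gives the first inequality in (iii). By \eqref{eq:eta}, $\eta(r,s-1)=O_s(r^{s-1})$, which gives the second. The function $(r-k)k^{s-1}$ is largest at $k=r(1-1/s)$, so
\[
\lambda(r,s)=\Bigl(1-\frac1s\Bigr)^{s-1}\frac{r^s}{s!}+O_s(r^{s-1}).
\]
The last assertion of the theorem now follows from (iii) and Proposition~\ref{prop:lower}.

It remains to prove (i). Let $s=2$ and use the notation of Section~\ref{sec:5}. If $W=0$, then $Q_2=I$ and $\reg I^{(2)}\le r$. So suppose $W\ge1$. Then $Q_2=\bigcap_{w\in M}I_{M\setminus\{w\}}$. For $\varnothing\ne B\subseteq M$, put
\[
E_B=I_M\Big/\sum_{w\in B}I_{M\setminus\{w\}}.
\]
If $B\ne M$, choose $v\in\pi(M\setminus B)$. None of the ideals defining $E_B$ has a minimal generator divisible by $x_v$. Hence $E_B$ is extended from the polynomial ring without $x_v$, and its local cohomology vanishes in all degrees with nonnegative $v$-th coordinate. As $a_v>0$, we have $\delta_v=0$. So the local cohomology of $E_B$ vanishes in degree $\delta$, and the same reasoning applies to $S/I_M$. By Lemma~\ref{lem:product}(iii),
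\[
0\ne H^\ell_\m(S/Q_2)_\delta\cong H^\ell_\m(I_M/Q_2)_\delta\cong H_\m^{\ell-W+1}(E_M)_\delta.
\]
Thus $|\delta|+\ell\le\reg E_M+W-1$.

Now $E_M=H_0(K_M)$, and each complex $I_{M\setminus\{w\}}\hookrightarrow I_M$ is a subcomplex of $K_M$. Apply Lemma~\ref{lem:product} with all $W$ factors equal to $K_M$. By Lemma~\ref{lem:colon}, we get $\reg E_M\le W(r-W)$. Therefore
\[
\reg I^{(2)}\le W+|\delta|+\ell+1\le W(r+2-W)\le\Bigl\lfloor\frac{(r+2)^2}4\Bigr\rfloor.\qedhere
\]
\end{proof}

For co-chordal graphs we recover \cite[Theorem~1.1]{AN}. We also strengthen the linear resolutions of \cite[Theorem~1.2(iii)]{AN} to linear quotients.

\begin{corollary}
Let $G$ be a co-chordal graph with an edge, and let $s\ge1$. Then $\reg I(G)^{(s)}=2s$, and $(I(G)^{(s)})_{\ge d}$ has linear quotients for every $d\ge2s$.
\end{corollary}

\begin{proof}
The ideal $I(G)$ has linear quotients \cite{Fr,HHZ}, and $\eta(2,s)=2s$. So Theorem~\ref{thm:1} applies. For the reverse inequality, $x_u^sx_v^s$ is a minimal generator of $I(G)^{(s)}$ for each edge $\{u,v\}$ \cite[Lemma~2.1]{AN}.
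\end{proof}

A simplicial complex is \emph{$d$-Leray} over $\kk$ if no induced subcomplex has reduced homology in a degree $\ge d$. By Hochster's formula, this means that its Stanley--Reisner ideal has regularity at most $d+1$.

\begin{corollary}
Let $\Delta$ be a nonvoid $d$-Leray complex, let $t\ge1$, and put $\eta=\eta(d+1,t+1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t=1$, or if $I_\Delta$ has linear quotients, then $\cT_t(\Delta)$ is $(\eta-1)$-Leray, as conjectured by Kim and Lew.
\item In all cases, $\cT_t(\Delta)$ is $(4\eta-1)$-Leray and $(\eta+O_t(d^t))$-Leray.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $I_\Delta\ne0$. By \eqref{eq:member}, the ideals $I_{\cT_t(\Delta)}$ and $I_\Delta^{(t+1)}$ contain the same squarefree monomials. Their Koszul complexes therefore agree in squarefree multidegrees, and the first ideal has no other Betti numbers. Hence $\reg I_{\cT_t(\Delta)}\le\reg I_\Delta^{(t+1)}$. Apply Theorems~\ref{thm:1} and~\ref{thm:2} with $r=d+1$ and $s=t+1$.
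\end{proof}

\begin{remark}\label{rem:open}
The formula $2s$ for co-chordal graphs does not extend in the form $rs$. For $(r,k)=(3,2)$ and each $s\ge2$, Proposition~\ref{prop:lower} gives a cubic ideal with a linear resolution and $\reg I^{(s)}\ge\binom{s+2}2$. For $s=3$, this ideal has ten variables and $\reg I^{(3)}\ge10>3\reg I$.

We expect that $\reg I^{(s)}\le\eta(\reg I,s)$ for every squarefree monomial ideal, which would imply the full Leray conjecture of Kim and Lew. For $s\ge3$ and ideals without linear quotients, we have proved only the approximate forms in Theorem~\ref{thm:2}(ii) and (iii).
\end{remark}

\end{document}
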